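\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\title[A short existence proof for MCF with transport and forcing]{A short proof of existence for mean curvature flow with transport term and forcing term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takasao showed that, in dimensions two and three, a modified Allen--Cahn equation converges to a weak mean curvature flow with transport and forcing terms in subcritical Sobolev spaces. We give a short proof that quotes no earlier result on phase fields and works in every dimension. One heat kernel computation yields the density bound, the vanishing of the discrepancy and rectifiability. Integrality follows by counting transitions along lines.
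\end{abstract}

\maketitle

\section{Introduction}

We work on the flat torus $\Omega=(\R/\mathbb{Z})^d$, $d\ge 2$. Given a vector field $u$ and a function $g$, we look for sets $E_t\subset\Omega$ whose boundaries move with the normal velocity
\begin{equation}\label{mcf}
v=h+(u\cdot\nu+g)\nu ,
\end{equation}
where $h$ is the mean curvature vector and $\nu$ the inner unit normal. The function $g$ and the components of $u$ are only assumed to lie in $L^q_{loc}([0,\infty);W^{1,p}(\Omega))$, with
\begin{equation}\label{pq}
2<q<\infty,\qquad \frac{2d}{d+1}\le p<\infty,\qquad \frac dp+\frac2q<2 .
\end{equation}
The last inequality says that the data are subcritical for the parabolic scaling.

For $u=0$ and $g=0$, global weak solutions go back to Brakke \cite{Br}. Ilmanen \cite{Il} obtained them as limits of the Allen--Cahn equation, and Tonegawa \cite{To} proved that these limits are integral. For $d=2,3$, Sato \cite{Sa} shortened the argument by using the compactness theorem of R\"oger and Sch\"atzle \cite{RS}. Sobolev transport terms were treated by Liu, Sato and Tonegawa \cite{LST} and, in all dimensions, by Takasao and Tonegawa \cite{TT}. For critical transport terms in the plane see \cite{LT1,LT2}. Mugnai and R\"oger \cite{MR2} allowed general forcing terms for $d=2,3$, provided that they are bounded in $L^2$ of the diffuse surface measure.

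To treat $u$ and $g$ together under \eqref{pq}, Takasao \cite{Ta} introduced the equation
\begin{equation}\label{ac}
\ve\vp^\ve_t=\ve\Delta\vp^\ve-\frac{W'(\vp^\ve)}{\ve}-\ve u^\ve\cdot\nabla\vp^\ve-(g^\ve+L^\ve r^\ve)\sqrt{2W(\vp^\ve)},\qquad \vp^\ve(\cdot,0)=\vp^\ve_0 .
\end{equation}
Here $W$ is a double-well potential, $u^\ve$ and $g^\ve$ are smooth approximations of the data, $L^\ve$ is a large constant, and $\vp^\ve=Q(r^\ve/\ve)$, where $Q$ is the standing wave. The term $L^\ve r^\ve$ keeps the discrepancy non-positive. He proved a uniform bound for the density ratios $D(t)$ of the energy and, for $d=2,3$, convergence to an $L^2$-flow solving \eqref{mcf}.

In \cite{Ta} the density bound comes from a monotonicity formula for a truncated kernel, a separate energy estimate, and a continuation argument on short time intervals. The limit flow is then supplied by \cite{MR2}, which rests on \cite{MR1} and \cite{RS}. This is the source of the restriction $d\le3$. The purpose of this paper is to replace both parts by the following direct arguments.
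\begin{enumerate}
\item We use the untruncated heat kernel at all scales at once. This gives a linear inequality
$D(t)\le C+C\int_0^t(t-s)^{-\beta}A(s)D(s)\,ds$,
and H\"older's inequality finishes the density bound.
\item We use the same kernel computation at a fixed time, and integrate it over the centre of the kernel against the energy measure itself. This shows in a few lines that the discrepancy vanishes and that the limit has positive density. No clearing-out lemma is needed.
\item We find the multiplicity by counting transitions on a typical normal line. The multi-sheet monotonicity formula used in \cite{HT,To,RS} is not needed.
\end{enumerate}
The result also holds for $d\ge4$, a case not covered in \cite{Ta} (see Remark 3.6 there). It applies to every potential allowed in \cite{Ta}, whereas \cite{MR2,RS} are written for the quartic one. For the volume preserving flow, the passage to higher dimensions was made in \cite{Ta2}.

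Several ingredients are known, and we include their proofs. Lemma \ref{lem-neg} is Takasao's \cite{Ta}, following \cite{Il}. Lemma \ref{lem-trace} is a form of the trace estimates in \cite{LST,TT}. The computation in Lemma \ref{lem-mono} is Ilmanen's version of Huisken's formula \cite{Hu}. Step 4 in the proof of Proposition \ref{prop} is the argument of Allard's strong constancy lemma \cite{Al2}; see also \cite{DDG}. For a related approach to integrality, for stable stationary solutions, see De Rosa and Pigati \cite{DP}. The treatment of the time variable in Section \ref{sec-limit} follows \cite{MR1,MR2} in outline.

Section 2 fixes the notation, Section 3 states the two theorems, and Section 4 proves them. The classical results that we quote are listed in Section 5.

\section{Notation and definitions}

Functions and measures on $\Omega$ are identified with their periodic lifts to $\R^d$. Convergence of measures means weak-$*$ convergence. For a Radon measure $\mu$ on $\Omega$ let
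\[
D(\mu):=\max\Big\{1,\ \mu(\Omega),\ \sup_{x\in\Omega,\ 0<R\le1/2}\frac{\mu(B_R(x))}{\omega_{d-1}R^{d-1}}\Big\},
\]
where $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$.

The potential $W\ge0$ is smooth and, for some $\alpha\in(-1,1)$,
\[
W(\pm1)=W'(\pm1)=0,\quad W''(\pm1)>0,\quad W'>0\ \text{on }(-1,\alpha),\quad W'<0\ \text{on }(\alpha,1).
\]
Put $b:=\sqrt{2W}$ and $\sigma:=\int_{-1}^1b\,ds$. Taylor expansion at $\pm1$ shows that on $(-1,1)$
\begin{equation}\label{b}
c(1-|s|)\le b\le C(1-|s|),\qquad |b'|\le C,\qquad b\le C\big(W+(\alpha-s)W'\big).
\end{equation}
The solution of $Q'=b(Q)$, $Q(0)=0$, is a diffeomorphism of $\R$ onto $(-1,1)$, and it tends to $\pm1$ exponentially fast. Hence
\begin{equation}\label{rb}
|r|\,b(Q(r/\ve))\le C\ve\qquad\text{for all }r\in\R .
\end{equation}
A classical solution of \eqref{ac} takes values in $(-1,1)$, is smooth for $t>0$, and is continuous together with its spatial gradient up to $t=0$.

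\begin{definition}
The energy density and the discrepancy of $\vp^\ve$ are
\[
e^\ve:=\frac{\ve|\nabla\vp^\ve|^2}{2}+\frac{W(\vp^\ve)}{\ve},\qquad
\xi^\ve:=\frac{\ve|\nabla\vp^\ve|^2}{2}-\frac{W(\vp^\ve)}{\ve}.
\]
We set $d\mu^\ve_t:=\sigma^{-1}e^\ve\,dx$ and $d\tilde\mu^\ve_t:=\sigma^{-1}\ve|\nabla\vp^\ve|^2dx$. The approximate velocity is $v^\ve:=-\vp^\ve_t\nabla\vp^\ve/|\nabla\vp^\ve|^2$, with $v^\ve:=0$ where $\nabla\vp^\ve=0$.
\end{definition}

A measure $\mu$ is rectifiable if it is the measure $\theta\Hs^{d-1}$ restricted to a countably $(d-1)$-rectifiable set, with $\theta>0$. It is integral if moreover $\theta\in\mathbb{N}$ almost everywhere. We write $P$ for the orthogonal projection onto the approximate tangent plane. A field $h$ is the generalized mean curvature of $\mu$ if $\int P:\nabla\Phi\,d\mu=-\int h\cdot\Phi\,d\mu$ for all $C^1$ fields $\Phi$. The reduced boundary of a set $E$ is denoted by $\partial^*E$.

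\begin{definition}[$L^2$-flow \cite{MR1}]
Let $d\mu=d\mu_t\,dt$. Suppose that for a.e.\ $t$ the measure $\mu_t$ is integral and has generalized mean curvature in $L^2(\mu_t)$. The family $\{\mu_t\}$ is an $L^2$-flow with generalized velocity $v\in L^2_{loc}(\mu;\R^d)$ if $Pv=0$ $\mu$-a.e.\ and, for every $T>0$,
\[
\Big|\int(\eta_t+\nabla\eta\cdot v)\,d\mu\Big|\le C_T\|\eta\|_\infty\qquad\text{for all }\eta\in C^1_c(\Omega\times(0,T)).
\]
\end{definition}

\section{Main results}

The following two theorems contain Theorems 3.1 and 3.5 of \cite{Ta}, the second one read as explained in Remark \ref{rem-read}. In both, $d\ge2$, the exponents satisfy \eqref{pq}, and $0<\gamma<\frac12$.

\begin{theorem}\label{thm-density}
Let $T>0$ and $\ve\in(0,1)$. Let $u^\ve,g^\ve$ be smooth on $\Omega\times[0,T]$ and let $\vp^\ve_0\in C^1(\Omega;(-1,1))$. Assume that
\begin{gather}
\sup|\nabla u^\ve|+\sup|\nabla g^\ve|\le L^\ve\le\ve^{-\gamma},\qquad \xi^\ve(\cdot,0)\le0,\qquad D(\mu^\ve_0)\le D_0,\label{hyp}\\
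\|u^\ve\|^2_{L^q(0,T;W^{1,p})}+\|g^\ve\|^2_{L^q(0,T;W^{1,p})}\le A_0 .\notag
\end{gather}
Then \eqref{ac} has a unique classical solution on $\Omega\times[0,T]$, and
\begin{enumerate}
\item $\xi^\ve\le0$ on $\Omega\times[0,T]$;
\item $D(\mu^\ve_t)\le D_1$ for $0\le t\le T$, where $D_1$ depends only on $d,p,q,W,T,A_0,D_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-existence}
Let $\ve_i\to0$ and $T_i\to\infty$. Let $\vp^{\ve_i}$ solve \eqref{ac} on $\Omega\times[0,T_i]$ with data as in Theorem \ref{thm-density}, where $\gamma$ and $D_0$ do not depend on $i$. Assume that $u^{\ve_i}\to u$ and $g^{\ve_i}\to g$ in $L^q(0,T;W^{1,p})$ for every $T$. Then, along a subsequence denoted by $\ve$, the following hold for all $\Phi\in C_c(\Omega\times[0,\infty);\R^d)$.
\begin{enumerate}
\item There are Radon measures $\mu_t$, integral for a.e.\ $t$, such that $\mu^\ve_t\to\mu_t$ for every $t\ge0$ and $d\mu^\ve_t\,dt\to d\mu:=d\mu_t\,dt$.
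\item There is $\psi\in BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}_{loc}([0,\infty);L^1(\Omega))$, with values in $\{0,1\}$, such that $\vp^\ve\to2\psi-1$ a.e., in $L^1_{loc}$, and in $L^1(\Omega)$ at every time. For every $t$ we have $\|\nabla\psi(\cdot,t)\|\le\mu_t$, and hence $\spt\|\nabla\psi(\cdot,t)\|\subset\spt\mu_t$.
\item $\xi^\ve(\cdot,t)\to0$ in $L^1(\Omega)$ for a.e.\ $t$.
\item $\iint u^\ve\cdot\Phi\,d\tilde\mu^\ve_t\,dt\to\int u\cdot\Phi\,d\mu$.
\item There is $\tilde g\in L^2_{loc}(\mu;\R^d)$ with $\sigma^{-1}\iint g^\ve b(\vp^\ve)\nabla\vp^\ve\cdot\Phi\,dx\,dt\to\int\tilde g\cdot\Phi\,d\mu$.
\item The family $\{\mu_t\}$ is an $L^2$-flow with generalized velocity
\[
v=h+(\Id-P)u+\tilde g,\qquad\text{and}\qquad \iint v^\ve\cdot\Phi\,d\tilde\mu^\ve_t\,dt\to\int v\cdot\Phi\,d\mu .
\]
Let $E:=\{(x,t):\psi(x,t)=1\}$. Then $\tilde g=0$ $\mu$-a.e.\ outside $\partial^*E$, and
\begin{equation}\label{gtilde}
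\tilde g=\theta^{-1}g\,\nu\qquad \Hs^d\text{-a.e.\ on }\partial^*E .
\end{equation}
Here $\theta\in\mathbb{N}$ is the multiplicity of $\mu_t$, and $\nu(\cdot,t)$ is the inner unit normal of $E_t:=\{\psi(\cdot,t)=1\}$.
\end{enumerate}
In (4)--(6), $u$ and $g$ stand for their traces in $L^2_{loc}(\mu)$, defined in Section \ref{sec-limit}.
\end{theorem}

\begin{remark}
The choice in \cite{Ta} is $L^\ve=2\sup|\nabla u^\ve|+\sup|\nabla g^\ve|$. To meet \eqref{hyp}, first mollify $u$ and $g$ and then take $\ve_i$ small. For a smooth initial set, take $\vp^\ve_0=Q(r_0/\ve)$, where $r_0$ is a smooth truncation of the signed distance with $|\nabla r_0|\le1$, as in \cite{Il}.
\end{remark}

\begin{remark}\label{rem-read}
Our wording differs from \cite[Theorem 3.5]{Ta} in three places. In the first two it agrees with \cite{MR2}, from which those assertions are taken.

First, integrality is asserted for a.e.\ $t$. It can fail at $t=0$: for $\vp^\ve_0\equiv1-\sqrt\ve$, the measure $\mu_0$ is a positive multiple of Lebesgue measure.

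Second, $v^\ve$ is integrated against $\tilde\mu^\ve_t$, where \cite{Ta} prints $\mu^\ve_t$. The latter integral need not exist. For $u=0$, $g=0$ and $\vp^\ve_0=1-\ve+\ve^2\cos2\pi x_1$ with $\ve$ small, $|v^\ve|$ is comparable to $1/|x_1|$ near $x_1=0$ for small $t$, while $e^\ve>0$.

Third, the inclusion $\spt\tilde g\subset\partial^*E$ is understood up to $\mu$-null sets.
\end{remark}

\section{Proof of main theorems}

We make two reductions. Replacing $(W,\ve)$ by $(W/\sigma^2,\ve/\sigma)$ does not change the equation, $r^\ve$ or the measures, so we assume $\sigma=1$. The upper bound on $L^\ve$ will be used only in the form $\ve(L^\ve)^2\le C$, and $\ve(L^\ve)^2\to0$ in Theorem \ref{thm-existence}. Next, since $\Omega$ has finite volume and $q>2$, we may lower $p$ so that $p<d$ while \eqref{pq} still holds. Then
\begin{equation}\label{beta}
0<\beta:=\frac dp-1<1-\frac2q .
\end{equation}

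We drop the superscript $\ve$ from functions. Constants $c,C>0$ do not depend on $\ve$. Put
\[
H:=-\ve\Delta\vp+\frac{W'(\vp)}\ve,\qquad G:=-\ve u\cdot\nabla\vp-(g+Lr)b(\vp),\qquad S:=e\,\Id-\ve\nabla\vp\otimes\nabla\vp .
\]
Then \eqref{ac} reads $\ve\vp_t=G-H$, and differentiation gives
\begin{equation}\label{ident}
\dv S=H\nabla\vp,\qquad e_t=\vp_tH+\dv(\ve\vp_t\nabla\vp).
\end{equation}
When $\xi\le0$ we have
\begin{equation}\label{comp}
\ve|\nabla\vp|\le b(\vp),\qquad \ve|\nabla\vp|^2+|\xi|=e\le b(\vp)^2/\ve\le2e .
\end{equation}

\subsection{Well-posedness and non-positivity of the discrepancy}

\begin{lemma}\label{lem-neg}
Under the assumptions of Theorem \ref{thm-density}, \eqref{ac} has a unique classical solution on $[0,T]$, and $\xi\le0$.
\end{lemma}

\begin{proof}
In terms of $r$ we have $\xi=b(\vp)^2(|\nabla r|^2-1)/2\ve$, and \eqref{ac} becomes
\[
r_t=\Delta r+a(r)(|\nabla r|^2-1)-u\cdot\nabla r-g-Lr,\qquad a(r):=b'(Q(r/\ve))/\ve .
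\]
This semilinear equation has a unique local solution, which continues as long as its $C^1$ norm stays bounded \cite[Chapter 15, \S1]{Tay}. The maximum principle gives $|r|\le\|r(\cdot,0)\|_\infty+(\|a\|_\infty+\|g\|_\infty)t$. The function $w:=|\nabla r|^2-1$ satisfies
\[
w_t\le\Delta w+(2a\nabla r-u)\cdot\nabla w+2a'|\nabla r|^2w+2\big[(|\nabla u|-L)|\nabla r|^2+|\nabla g||\nabla r|\big].
\]
Where $w>0$, the bracket is non-positive by \eqref{hyp}. Since $w(\cdot,0)\le0$, the maximum principle gives $w\le0$. This proves both assertions.
\end{proof}

\subsection{$L^2$-estimate of transport term and forcing term}

For $\tau>0$ let
\[
\rho_\tau(x):=\sqrt\tau\,(4\pi\tau)^{-d/2}\exp(-|x|^2/4\tau),\qquad x\in\R^d .
\]
Convolutions are taken on $\R^d$. Equivalently, they are taken on $\Omega$ with the periodized kernel $\bar\rho_\tau:=\sum_{n\in\mathbb{Z}^d}\rho_\tau(\cdot+n)$. We have $\rho_{R^2}\ge cR^{1-d}$ on $B_R(0)$ and $\bar\rho_1\ge c$. Therefore
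\begin{equation}\label{D-rho}
D(\mu)\le1+C\sup_{0<\tau\le1}\|\rho_\tau*\mu\|_\infty .
\end{equation}

\begin{lemma}\label{lem-trace}
Let $\mu$ be a Radon measure on $\Omega$, $f\in C^1(\Omega)$ and $0<\tau\le T+1$. Then
\begin{equation}\label{trace}
\rho_\tau*\mu\le CD(\mu),\qquad \rho_\tau*(f^2\mu)\le CD(\mu)\,\tau^{-\beta}\|f\|^2_{W^{1,p}} .
\end{equation}
In particular, taking $\tau=1$,
\begin{equation}\label{trace1}
\int_\Omega f^2\,d\mu\le CD(\mu)\|f\|^2_{W^{1,p}} .
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{thm-MZ}, applied to $\mu$ restricted to one period cell and with a fixed cut-off, gives $\int_\Omega|\phi|\,d\mu\le CD(\mu)\|\phi\|_{W^{1,1}(\Omega)}$. Interpolation between $L^1$ and $L^\infty$ gives
\[
\|\nabla^j\bar\rho_\tau\|_{L^m(\Omega)}\le C\tau^{(1-j-d+d/m)/2},\qquad j=0,1,\quad 1\le m\le\infty .
\]
Taking for $\phi$ a translate of $\bar\rho_\tau$ proves the first bound. For the second, multiply this translate by $f^2$. Let $\frac1{p^*}=\frac1p-\frac1d$, $\frac1{m_1}=1-\frac2{p^*}$ and $\frac1{m_0}=1-\frac1p-\frac1{p^*}$. Both $m_0$ and $m_1$ lie in $[1,\infty]$, because $\frac{2d}{d+1}\le p<d$. The H\"older and Sobolev inequalities give
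\[
\|\phi\|_{W^{1,1}}\le\|\bar\rho_\tau\|_{W^{1,m_1}}\|f\|^2_{p^*}+2\|\bar\rho_\tau\|_{m_0}\|f\|_{p^*}\|\nabla f\|_p\le C\tau^{1-d/p}\|f\|^2_{W^{1,p}} .\qedhere
\]
\end{proof}

\subsection{Monotonicity formulas}

\begin{lemma}\label{lem-mono}
Let $\vp:\Omega\to(-1,1)$ be smooth with $\xi\le0$, and put $U_\tau:=\rho_\tau*e$. Then
\begin{equation}\label{static}
\partial_\tau U_\tau\ge\frac1{2\tau}\rho_\tau*|\xi|-\frac1{4\ve}\rho_\tau*H^2 .
\end{equation}
If $\vp$ also depends on time and $\ve\vp_t=G-H$, then
\begin{equation}\label{dynamic}
(\partial_t-\partial_\tau)U_\tau\le\frac1{4\ve}\rho_\tau*G^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$, and put $\rho:=\rho_\tau(x-y)$ and $z:=\nabla\vp\cdot\nabla\log\rho$. We have
\[
\partial_\tau\rho=\Delta\rho+\frac\rho{2\tau},\qquad \nabla^2\rho=\frac{\nabla\rho\otimes\nabla\rho}\rho-\frac\rho{2\tau}\Id,
\]
and therefore $e\,\partial_\tau\rho=S:\nabla^2\rho+\rho\,(\ve z^2+|\xi|/2\tau)$. Integrating by parts with \eqref{ident}, we obtain
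\[
\partial_\tau U_\tau(y)=\int_{\R^d}\rho\Big(\frac{|\xi|}{2\tau}-z(H-\ve z)\Big)dx,\qquad
\partial_tU_\tau(y)=\int_{\R^d}\rho\,\vp_t(H-\ve z)\,dx .
\]
The first formula gives \eqref{static}, since $z(H-\ve z)\le H^2/4\ve$. The difference of the two formulas gives \eqref{dynamic}, since
\[
(\vp_t+z)(H-\ve z)=\ve^{-1}\big(G-(H-\ve z)\big)(H-\ve z)\le G^2/4\ve .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-density}}

By Lemma \ref{lem-neg}, only (2) remains. Write $D(t):=D(\mu^\ve_t)$ and $A(t):=\|u(\cdot,t)\|^2_{W^{1,p}}+\|g(\cdot,t)\|^2_{W^{1,p}}$. By \eqref{rb} and \eqref{comp},
\begin{equation}\label{G}
G^2/\ve\le C(|u|^2+g^2)\,e+C\ve L^2 .
\end{equation}
Let $0<\tau\le1$. Integrate \eqref{dynamic} along the segment on which the scale at time $s\in(0,t)$ is $\tau+t-s$. By \eqref{trace} and \eqref{G},
\[
\rho_\tau*\mu^\ve_t\le\rho_{\tau+t}*\mu^\ve_0+C\int_0^t\big((\tau+t-s)^{-\beta}A(s)D(s)+\ve L^2\big)ds .
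\]
Now \eqref{D-rho} and the first bound in \eqref{trace} give
\[
D(t)\le CD_0+C\int_0^t(t-s)^{-\beta}A(s)D(s)\,ds .
\]
For $\kappa>0$ let $M:=\sup_{0\le t\le T}\exp(-\kappa t)D(t)$, which is finite because $e\le C/\ve$. By H\"older's inequality,
\[
M\le CD_0+CMA_0\,\big\|s^{-\beta}\exp(-\kappa s)\big\|_{L^{q/(q-2)}(0,T)} .
\]
By \eqref{beta} the last norm is finite and tends to $0$ as $\kappa\to\infty$. Choose $\kappa$ so that the last term is at most $M/2$. Then $D(t)\le2CD_0\exp(\kappa T)$. \qed

\subsection{The limit at a fixed time}

For $d=2,3$ and the quartic potential, the next proposition is a special case of \cite{RS}. Its proof is short because the sign of $\xi$ and the density bound are already available.

\begin{proposition}\label{prop}
Let $\ve_i\to0$ and $\vp_i\in C^\infty(\Omega;(-1,1))$, and suppose that $\mu_i:=e_i\,dx\to\mu$. Assume that, for some constant $K$,
\[
\xi_i\le0,\qquad D(\mu_i)\le K,\qquad \int_\Omega H_i^2/\ve_i\,dx\le K .
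\]
Then $\xi_i\to0$ in $L^1(\Omega)$, the measure $\mu$ is integral, and
\begin{equation}\label{tilt}
\ve_i\nabla\vp_i\otimes\nabla\vp_i\,dx\to(\Id-P)\mu .
\end{equation}
\end{proposition}

\begin{proof}
We omit the index $i$ on functions and write $b$ for $b(\vp)$.

\smallskip
\emph{Step 1. An $L^1$ bound.} We claim that
\begin{equation}\label{Lambda}
\int_\Omega\Lambda\,dx\le C,\qquad\text{where }\Lambda:=b/\ve+\ve^3|\nabla^2\vp|^2+|H||\nabla\vp| .
\end{equation}
Testing the definition of $H$ with $\alpha-\vp$ gives
\[
\int_\Omega(\alpha-\vp)W'(\vp)/\ve\,dx=\int_\Omega\big(\ve|\nabla\vp|^2+(\alpha-\vp)H\big)dx\le C .
\]
By the last inequality in \eqref{b}, this bounds the first term of $\Lambda$. For the second term, use $\int\ve^3|\nabla^2\vp|^2=\int\ve^3(\Delta\vp)^2=\int\ve(W'/\ve-H)^2$ and $(W')^2\le CW$. The third is bounded by the Cauchy--Schwarz inequality. Since $e\le b^2/\ve$, we also get
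\begin{equation}\label{tail}
\mu_i(\{b<\delta\})\le C\delta\qquad\text{for all }\delta>0 .
\end{equation}

\smallskip
\emph{Step 2. The discrepancy vanishes.} By \eqref{b} and \eqref{comp}, $|\nabla\log b|\le C/\ve$. Thus $e\ge c\,b(\vp(y))^2/\ve$ on $B_\ve(y)$, and so $U_{\ve^2}\ge c_0b^2$ with a fixed $c_0>0$. Integrating \eqref{static} from $\ve^2$ to $\tau\in[\ve^2,1]$, we obtain the pointwise inequality
\begin{equation}\label{key}
c_0b^2+\int_{\ve^2}^\tau\rho_s*|\xi|\,\frac{ds}{2s}\le U_\tau+\mathcal R_\tau,\qquad \mathcal R_\tau:=\frac1{4\ve}\int_0^\tau\rho_s*H^2\,ds .
\end{equation}
The kernel is even, and $U_s\le C$ by \eqref{trace}. Hence
\begin{equation}\label{R}
\int_\Omega\mathcal R_\tau\,d\mu_i=\frac1{4\ve}\int_0^\tau\!\!\int_\Omega H^2U_s\,dx\,ds\le C\tau .
\end{equation}
In the same way, integrating \eqref{key} with $\tau=1$ against $\mu_i$ gives
\[
\int_{\ve^2}^1\int_\Omega|\xi|\,U_s\,dx\,\frac{ds}{2s}\le C .
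\]
Here we insert $U_s\ge c_0b^2-\mathcal R_s$, which is \eqref{key} again. Using $|\xi|\le e$ and \eqref{R}, we find $|\log\ve|\int b^2|\xi|\,dx\le C$. Together with \eqref{tail} this yields
\[
\int_\Omega|\xi|\,dx\le C\delta+\frac C{\delta^2|\log\ve|}\qquad\text{for all }\delta>0 .
\]
So $\xi_i\to0$ in $L^1$.

\smallskip
\emph{Step 3. Rectifiability.} Fix $\delta>0$ and $\tau\in(0,1)$. By \eqref{key}, at a point where $U_\tau<c_0\delta^2/2$ we have $b<\delta$ or $\mathcal R_\tau>c_0\delta^2/2$. By \eqref{tail} and \eqref{R}, these points have $\mu_i$-measure at most $C\delta+C\tau/\delta^2$. As $i\to\infty$, $U_\tau\to\rho_\tau*\mu$ uniformly. Lower semicontinuity on open sets therefore gives
\[
\mu(\{\rho_\tau*\mu<c_0\delta^2/4\})\le C\delta+C\tau/\delta^2 .
\]
If $\mu(B_R(x))=o(R^{d-1})$ as $R\to0$, then $\rho_\tau*\mu(x)\to0$ as $\tau\to0$, by the layer-cake formula and dominated convergence. By Fatou's lemma, the set of such $x$ has $\mu$-measure at most $C\delta$ for every $\delta$. Thus $\mu$ has positive upper $(d-1)$-density $\mu$-a.e.

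Let $V_i$ be the varifold with weight $\ve|\nabla\vp|^2dx$ and tangent planes $(\nabla\vp)^\perp$. By \eqref{ident}, its first variation is
\[
\delta V_i(\Phi)=\int_\Omega(S+\xi\,\Id):\nabla\Phi\,dx=\int_\Omega(\xi\dv\Phi-H\nabla\vp\cdot\Phi)\,dx .
\]
By Steps 1 and 2, every subsequential limit of $V_i$ has weight $\mu$ and bounded first variation. By Theorem \ref{thm-Allard} it is rectifiable, and hence determined by $\mu$. This proves \eqref{tilt}.

\smallskip
\emph{Step 4. The energy of a typical normal line.} Pass to a subsequence such that $\Lambda_i\,dx\to\lambda$. For $\mu$-a.e.\ $x_0$ the following hold: $\mu$ has an approximate tangent plane with multiplicity $\theta\in(0,\infty)$ at $x_0$; $x_0$ is a $\mu$-Lebesgue point of $P$; and $\lambda(B_R(x_0))/\mu(B_R(x_0))$ stays bounded as $R\to0$. Fix such a point. It remains to show that $\theta$ is an integer.

Choose coordinates $x=(x',x_d)$ centred at $x_0$ in which the plane is $\{x_d=0\}$, and let $\nabla'$ be the gradient in $x'$. Replace $\vp$ by $\vp(R\,\cdot)$ and $\ve$ by $\ve/R$. This multiplies $e$, $\xi$ and the first two terms of $\Lambda$ by $R$, and the third term by $R^2$. Let $i\to\infty$ and then $R\to0$. By Step 2, \eqref{tilt} and the choice of $x_0$, a diagonal sequence satisfies $\ve\to0$ and
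\begin{equation}\label{blow}
e\,dx\to\theta\Hs^{d-1}\lfloor_{\{x_d=0\}},\qquad \int_{(-1,1)^d}\big(|\xi|+\ve|\nabla'\vp|^2\big)dx\to0,\qquad \int_{(-1,1)^d}\Lambda\,dx\le C .
\end{equation}

Take $\zeta\in C_c^\infty((-1,1)^d;[0,1])$ with $\zeta=1$ on $[-\frac12,\frac12]^d$, and put $m(x'):=\int\zeta e\,dx_d$. Then $m\to\theta\zeta(\cdot,0)$ in distributions. We claim that the convergence also holds in measure. Integrate the first $d-1$ components of $\dv(\zeta S)=\zeta H\nabla\vp+S\nabla\zeta$ in $x_d$. This gives
\[
\nabla'm=\dv'X+Y,\qquad X:=\int\zeta\,\ve\nabla'\vp\otimes\nabla'\vp\,dx_d .
\]
Here $X$ and $Y$ are supported in $(-1,1)^{d-1}$, and $\|X\|_1\to0$ and $\|Y\|_1\le C$ by \eqref{blow}. If $\Gamma$ is the fundamental solution of the Laplacian in $\R^{d-1}$, then
\[
m=\sum_{j,l<d}\partial_j\partial_l(\Gamma*X_{jl})+\sum_{j<d}(\partial_j\Gamma)*Y_j .
\]
The first sum tends to $0$ in distributions, and also in measure by Theorem \ref{thm-CZ}. The second sum is precompact in $L^1_{loc}$ by the Kolmogorov--Riesz criterion, because $\nabla\Gamma\in L^1_{loc}$. So it converges in $L^1_{loc}$ to its distributional limit $\theta\zeta(\cdot,0)$. This proves the claim.

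By the claim, \eqref{blow}, Fubini's theorem and Fatou's lemma, there are a point $x'\in(-\frac12,\frac12)^{d-1}$, a number $M$ and a subsequence such that, on the line through $x'$,
\begin{equation}\label{line}
\begin{gathered}
m(x')\to\theta,\qquad \int_{1/4<|x_d|<1}e\,dx_d\to0,\\
\int_{-1}^1\big(|\xi|+\ve|\nabla'\vp|^2\big)dx_d\to0,\qquad \int_{-1}^1\Lambda\,dx_d\le M .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 5. Counting transitions.} Let $f:=\vp(x',\cdot)$ on $(-1,1)$, and put
\[
\chi:=W(f)-\tfrac12\ve^2(f')^2=\ve|\xi|+\tfrac12\ve^2|\nabla'\vp|^2 .
\]
Then $0\le\chi\le C$ and $\int\chi=o(\ve)$. Since $\chi'=f'(W'(f)-\ve^2f'')$ and $|f'|\le C/\ve$, we have $\int(\chi')^2\le C\ve^{-1}\int\Lambda\le CM/\ve$. Therefore
\[
\sup\chi^2\le\|\chi\|_2^2+2\|\chi\|_2\|\chi'\|_2\to0 .
\]
At a critical point of $f$ we have $W(f)=\chi$. So all critical values of $f$ are within $o(1)$ of $\{-1,1\}$. Since $\int b(f)\le M\ve$, we can choose an interval $I$ with $[-\frac14,\frac14]\subset I\subset[-\frac12,\frac12]$ such that $b(f)\le4M\ve$ at both ends.

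Thus, for some $\delta\to0$, the interval $J:=[-1+\delta,1-\delta]$ contains no critical value of $f$ and neither of its values at the ends of $I$. Hence $I\cap f^{-1}(J)$ consists of a finite number $N$ of intervals, each mapped monotonically onto $J$. On the rest of $I$ we have $b(f)\le C\delta$. Also $\int_I|f'|\le\int_Ib(f)/\ve\le M$. It follows that
\[
\int_Ib(f)|f'|\,dx_d=N\int_Jb(s)\,ds+O(\delta M).
\]
Finally, $\ve|f'|\le b(f)$ gives
\[
0\le e-b(f)|f'|=\frac\ve2|\nabla'\vp|^2+\frac{(b(f)-\ve|f'|)^2}{2\ve}\le\frac\ve2|\nabla'\vp|^2+\frac\chi\ve .
\]
By \eqref{line}, $\theta=\lim\int_Ie\,dx_d=\lim N\int_Jb\,ds$. Since $\int_Jb\,ds\to\sigma=1$, $\theta$ is an integer.
\end{proof}

\subsection{Proof of Theorem \ref{thm-existence}}\label{sec-limit}

By a diagonal argument it suffices to work on a fixed interval $[0,T]$. Double integrals are over $\Omega\times(0,T)$. Theorem \ref{thm-density} gives $\xi\le0$ and $D(\mu^\ve_t)\le D_1$. Then \eqref{G} and \eqref{trace1} give $\iint G^2/\ve\le C$. Squaring $\ve\vp_t+H=G$ and using \eqref{ident}, we obtain
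\begin{equation}\label{energy}
\iint\big(\ve\vp_t^2+H^2/\ve\big)=\iint G^2/\ve+2\mu^\ve_0(\Omega)-2\mu^\ve_T(\Omega)\le C .
\end{equation}

\smallskip
\emph{Proof of (1) and (3).} By \eqref{ident} and \eqref{energy}, for each $\phi\in C^1(\Omega)$ the functions $t\mapsto\int\phi\,d\mu^\ve_t$ are bounded in $BV(0,T)$. Helly's theorem, applied to a countable dense set of $\phi$, gives a subsequence with $\mu^\ve_t\to\mu_t$ for every $t$. Then $D(\mu_t)\le D_1$, and $d\mu^\ve_t\,dt\to d\mu$ by dominated convergence.

Let $K^\ve(t):=\int_\Omega H^2/\ve\,dx$. By \eqref{energy} and Fatou's lemma, $\liminf K^\ve(t)<\infty$ for a.e.\ $t$. For these $t$, the measure $\mu_t$ is integral by Proposition \ref{prop}. Its tangent projection is jointly measurable in $(x,t)$, since it is the limit as $R\to0$ of the $\mu_t$-average of $(d+1)R^{-2}(y-x)\otimes(y-x)$ over $y\in B_R(x)$. For a continuous matrix field $\Psi$ put
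\[
F^\ve(t):=\int_\Omega|\xi|\,dx+\Big|\int_\Omega\Psi:(\ve\nabla\vp\otimes\nabla\vp)\,dx-\int_\Omega\Psi:(\Id-P)\,d\mu_t\Big| .
\]
These functions are uniformly bounded. For fixed $K$, Proposition \ref{prop} shows that $F^\ve\mathbf{1}_{\{K^\ve\le K\}}\to0$ for a.e.\ $t$. The set $\{K^\ve>K\}$ has length at most $C/K$. Hence $\int_0^TF^\ve\,dt\to0$. This gives (3) along a further subsequence, and also
\begin{equation}\label{stress}
\ve\nabla\vp\otimes\nabla\vp\,dx\,dt\to(\Id-P)\mu,\qquad S\,dx\,dt\to P\mu,\qquad d\tilde\mu^\ve_t\,dt\to d\mu .
\end{equation}

\smallskip
\emph{Proof of (2).} Let $\psi^\ve:=\int_{-1}^\vp b(s)\,ds$. Then $|\nabla\psi^\ve|\le e$ and $|\psi^\ve_t|\le(2e)^{1/2}(\ve\vp_t^2)^{1/2}$. By \eqref{energy}, $\psi^\ve$ is bounded in $L^\infty(0,T;BV(\Omega))$, in $C^{1/2}([0,T];L^1(\Omega))$ and in $BV(\Omega\times(0,T))$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $\psi$ in $C([0,T];L^1(\Omega))$ and a.e. Since $\int_\Omega W(\vp)\,dx\le C\ve$ at every time, $\psi$ takes values in $\{0,1\}$ and $\vp\to2\psi-1$ as stated. The two pointwise bounds give in the limit
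\begin{equation}\label{ac-psi}
\|\nabla\psi(\cdot,t)\|\le\mu_t,\qquad \Big|\iint\psi\,\eta_t\Big|\le C\|\eta\|_{L^2(\mu)}\quad\text{for }\eta\in C^1_c(\Omega\times(0,T)).
\end{equation}

\smallskip
\emph{Proof of (4) and (5).} By \eqref{trace1}, a smooth function $f$ satisfies
\[
\iint f^2e+\int f^2\,d\mu\le C\|f\|^2_{L^q(0,T;W^{1,p})} .
\]
By density, this defines the trace in $L^2(\mu)$ of every $f\in L^q(0,T;W^{1,p})$. Suppose that smooth functions $f^\ve$ converge to $f$ in this space, that $|Z^\ve|\le Ce$, and that $Z^\ve dx\,dt\to Z\mu$. Then
\begin{equation}\label{product}
f^\ve Z^\ve\,dx\,dt\to fZ\mu .
\end{equation}
Indeed, replacing $f^\ve$ and $f$ by one fixed smooth $\hat f$ changes the two sides by at most $C\|f^\ve-\hat f\|$ and $C\|f-\hat f\|$ in total variation.

The choice $Z^\ve=\ve|\nabla\vp|^2$ gives (4). Next take $Z^\ve=b(\vp)\nabla\vp=\nabla\psi^\ve$, which converges to the spatial derivative $\nabla\psi$. By \eqref{ac-psi}, $\nabla\psi=Z\mu$ with $|Z|\le1$. So (5) holds with $\tilde g=gZ$.

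\smallskip
\emph{Proof of (6).} For a $C^1$ field $\Phi$, \eqref{ident}, \eqref{energy} and \eqref{stress} give
\[
\Big|\int P:\nabla\Phi\,d\mu\Big|=\lim\Big|\iint H\nabla\vp\cdot\Phi\Big|\le C\lim\Big(\iint\ve(\nabla\vp\cdot\Phi)^2\Big)^{1/2}=C\|(\Id-P)\Phi\|_{L^2(\mu)} .
\]
By the Riesz representation theorem, there is $h\in L^2(\mu;\R^d)$ with $Ph=0$ and $\int P:\nabla\Phi\,d\mu=-\int h\cdot\Phi\,d\mu$. Testing with products of a field in $x$ and a function of $t$ shows that $h(\cdot,t)$ is the generalized mean curvature of $\mu_t$ for a.e.\ $t$. Since $H\nabla\vp$ is bounded in $L^1$, we also have $H\nabla\vp\,dx\,dt\to h\mu$.

Multiplying the equation by $-\nabla\vp$ gives
\[
\ve|\nabla\vp|^2v^\ve=-\ve\vp_t\nabla\vp=H\nabla\vp+\ve(\nabla\vp\otimes\nabla\vp)u^\ve+g^\ve\nabla\psi^\ve+Lr\,b(\vp)\nabla\vp .
\]
By \eqref{rb}, the $L^1$ norm of the last term is at most $CL\ve\iint|\nabla\vp|\le CL\sqrt\ve$, which tends to $0$. By \eqref{stress} and \eqref{product}, the right-hand side therefore converges to $v\mu$, where $v:=h+(\Id-P)u+\tilde g\in L^2(\mu;\R^d)$. For $\eta\in C^1_c(\Omega\times(0,T))$, \eqref{ident} and \eqref{energy} give
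\[
\Big|\iint\big(\eta_te-\ve\vp_t\nabla\vp\cdot\nabla\eta\big)\Big|=\Big|\iint\eta\,\vp_tH\Big|\le C\|\eta\|_\infty .
\]
The limit of this estimate is the inequality in the definition of an $L^2$-flow.

It remains to identify $Z$; we use Theorem \ref{thm-BV}. We have $\nabla\psi(\cdot,t)=\nu\,\Hs^{d-1}\lfloor_{\partial^*E_t}$, and $\mu_t$ is integral for a.e.\ $t$. For a.e.\ $t$, therefore, $Z=\theta^{-1}\nu$ on $\partial^*E_t$ and $Z=0$ elsewhere, up to $\mu_t$-null sets. Approximate tangent planes of two rectifiable sets agree a.e.\ on their intersection, so $PZ=0$. Hence $Pv=0$, and $\{\mu_t\}$ is an $L^2$-flow.

For a.e.\ $t$, the slice of $\partial^*E$ at time $t$ agrees with $\partial^*E_t$ up to an $\Hs^{d-1}$-null set, hence up to a $\mu_t$-null set. So $\tilde g=\theta^{-1}g\nu$ $\mu$-a.e.\ on $\partial^*E$, and $\tilde g=0$ $\mu$-a.e.\ outside it. Finally, $\Hs^d\lfloor_{\partial^*E}=\|\nabla_{x,t}\psi\|$ is absolutely continuous with respect to $\mu$, by \eqref{ac-psi}. This proves \eqref{gtilde}. \qed

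\section{Appendix}

We state the classical theorems used above.

\begin{theorem}[Meyers--Ziemer \cite{MZ}]\label{thm-MZ}
Let $\mu$ be a Radon measure on $\R^d$ with $\mu(B_R(x))\le KR^{d-1}$ for all balls. Then $\int|\phi|\,d\mu\le C(d)K\int|\nabla\phi|\,dx$ for all $\phi\in C^1_c(\R^d)$.
\end{theorem}

\begin{theorem}[{Allard \cite[5.5]{Al1}}]\label{thm-Allard}
Let $V$ be a $(d-1)$-varifold in $\R^d$ with locally bounded first variation. If its weight $\mu$ satisfies $\limsup_{R\to0}R^{1-d}\mu(B_R(x))>0$ for $\mu$-a.e.\ $x$, then $V$ is rectifiable.
\end{theorem}

\begin{theorem}[{Calder\'on--Zygmund; see \cite[Chapters II, III]{St}}]\label{thm-CZ}
Let $\Gamma$ be the fundamental solution of the Laplacian in $\R^n$, $n\ge1$. For $f\in C_c^\infty(\R^n)$ and $s>0$, the set $\{|\nabla^2(\Gamma*f)|>s\}$ has measure at most $C(n)\|f\|_1/s$.
\end{theorem}

\begin{theorem}[{See \cite[Theorems 15.9 and 18.11]{Ma}}]\label{thm-BV}
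Let $E\subset\R^n$ have locally finite perimeter. Then $\partial^*E$ is countably $(n-1)$-rectifiable and $\nabla\mathbf{1}_E=\nu\,\Hs^{n-1}\lfloor_{\partial^*E}$, where the inner unit normal $\nu$ is orthogonal to the approximate tangent plane. For a.e.\ $t$, the slice $E_t=\{x\in\R^{n-1}:(x,t)\in E\}$ has locally finite perimeter, and $\partial^*E_t$ agrees with $(\partial^*E)_t$ up to an $\Hs^{n-2}$-null set.
\end{theorem}

\end{document}
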